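\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\Z}{\mathbb Z}
\newcommand{\core}{\mathfrak c}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sg}{\mathsf g}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\title[A closed Murnaghan--Nakayama rule]{A Closed Murnaghan--Nakayama Rule for $K$-$k$-Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We evaluate in closed form every coefficient in the product of a power sum and a $K$-$k$-Schur function, for both Schubert bases of the $K$-homology of the affine Grassmannian of type $A$. This removes the stability hypothesis from the boundary formula of Hiep and Thuy. Each off-diagonal coefficient is one signed binomial coefficient times an explicit multiplicity, which can exceed one in absolute value only for the last power sum in the ring. The proof rests on a product formula for a two-row vertex model. The same formula gives a torus-equivariant form of the rule. It also gives the rule for dual canonical Grothendieck functions with an independent parameter for every row and column, extending the two-parameter theorem of Kundu and Pattanayak.
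\end{abstract}
\maketitle

\section{Introduction}
The Murnaghan--Nakayama rule says that $p_ks_\lambda$ is a signed sum of the Schur functions obtained by adding a ribbon of size $k$ to $\lambda$ \cite{Macdonald}. We study the same product for the $K$-$k$-Schur functions of Lam--Schilling--Shimozono \cite{LSS}. Throughout, $K\ge1$ is the affine parameter and $n=K+1$. The functions $g^{(K)}_\lambda$, indexed by partitions with $\lambda_1\le K$, form a Schubert basis of
\[
 \Lambda_{(K)}=\Z[h_1,\ldots,h_K]\cong K_*(\mathrm{Gr}_{SL_n}).
\]
Our aim is to compute
\[
 C^{(K)}_k(\lambda,\mu)=[g^{(K)}_\mu]\bigl(p_k\,g^{(K)}_\lambda\bigr),\qquad 1\le k\le K.
\]
This is the whole range of the problem, since for $k>K$ the product involves $h_k$ and lies outside $\Lambda_{(K)}$.

Bandlow--Schilling--Zabrocki \cite{BSZ} treat $k$-Schur functions, which is the case $|\mu|=|\lambda|+k$. Nguyen \cite{Nguyen} approaches the $K$-theoretic problem through signed, weighted enumerations of weak hook words. When $K\ge|\lambda|+k$, all the functions involved are dual stable Grothendieck functions \cite[Corollary~2.9]{BMS}. In this stable range, Hiep--Thuy \cite[Theorem~2.1]{HT} show that an off-diagonal coefficient vanishes unless $\mu/\lambda$ is a corner-connected broken ribbon, and that then
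\begin{equation}\label{eq:HT}
 C^{(K)}_k(\lambda,\mu)=(-1)^{r-c}\binom{k-d+B-c}{k-d-c+1}.
\end{equation}
Here $d$, $r$, $c$ count the boxes, rows and edge-connected components of $\mu/\lambda$, and $B$ is a boundary statistic. Kundu--Pattanayak \cite{KP} extend \eqref{eq:HT} to the two-parameter dual canonical functions, again in the stable setting. For fixed $K$, the stable range contains only finitely many $\lambda$.

Our main result, Theorem~\ref{thm:main}, covers all $\lambda$ and all $k\le K$. An off-diagonal coefficient vanishes unless $\lambda$ precedes $\mu$ in the weak order and the skew diagram between their $n$-cores has no $2\times2$ block. In that case
\begin{equation}\label{eq:intro}
 C^{(K)}_k(\lambda,\mu)=(-1)^{\hgt}\,M\,\binom{k-d+B-c}{k-d-c+1},
\end{equation}
where $d=|\mu|-|\lambda|$ and the other statistics are read from the two cores. The multiplicity $M$ is the new feature. For large $K$ it is the indicator of corner-connectedness. In general it can be negative, and for $k=K$ it can exceed $1$. The theorem also covers the closed $K$-$k$-Schur functions, which represent the Schubert structure sheaves; this case is proposed in \cite{Nguyen}.

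We prove two further extensions. Theorem~\ref{thm:equiv} lifts the rule to torus-equivariant $K$-homology in both bases, for lifts of $p_k$ that we define by interpolating translations. The closest earlier work here is that of Brahma \cite{Brahma}, who expresses the equivariant Pieri classes by such an interpolation and obtains their structure constants as finite sums. Theorem~\ref{thm:refined} returns to the stable setting and treats the refined dual canonical functions of Hwang--Jang--Kim--Song--Song \cite{HJKSS}. Its specialization to constant parameters is the closed formula of \cite{KP}.

All three theorems come from the series $H(z)/H(w)$, where $H(z)=\sum_rh_rz^r$. We write its action as a two-row vertex model and show that every matrix entry is a product of $n$ local factors. Power sums appear on differentiating at $w=z$. The model is built from the operators $1+zT_i$ of Fomin--Kirillov \cite{FK}; related models appear in \cite{MS,BS}. Taking logarithmic derivatives of a transfer matrix is a classical device \cite{Luscher}. From the first proof in \cite{HT} we take the idea that a first derivative annihilates a product with two vanishing factors. The factorization there runs over rows, whereas ours runs over residues, and it may have no vanishing factor at all.

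Section~\ref{sec:main} states the results, and Section~\ref{sec:product} proves the product formula. The affine and equivariant rules are deduced in Section~\ref{sec:affine}, and the refined rule in Section~\ref{sec:refined}.

\section{Notation and the main results}\label{sec:main}
Diagrams are drawn in English notation. The box $(l,j)$ has content $j-l$, and its residue is its content modulo $n$. We write $\ind P$ for the indicator of $P$, and $[x,x')$ for the set of integers $m$ with $x\le m<x'$. For every integer $x$ we take $\binom x0=1$, and $\binom xm=0$ if $m<0$.

We recall some facts from \cite{LM}. Partitions with $\lambda_1\le K$ correspond bijectively to $n$-cores $\core(\lambda)$; the part $\lambda_l$ counts the boxes of hook length at most $K$ in row $l$ of the core. They also correspond to the affine Grassmannian permutations $w_\lambda$. If $\core(\lambda)$ has an addable box of residue $i$, then adding all such boxes gives a core $\core(\nu)$ with $|\nu|=|\lambda|+1$ and $w_\nu=s_iw_\lambda$. These steps generate the weak order $\preceq$.

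The set $\mathcal D(\lambda)=\{\core(\lambda)_l-l+1:l\ge1\}$ is closed under subtraction of $n$. The \emph{code} of $\lambda$ is the sequence
\[
 a_i=\min\{m\in\Z: i-mn\in\mathcal D(\lambda)\},\qquad i\in\Z.
\]
It determines $\lambda$ and satisfies $a_{i+n}=a_i+1$. The core has an addable box of content $i-mn$ exactly when $a_i\le m<a_{i+1}$, and a removable one exactly when $a_{i+1}\le m<a_i$. A step in the weak order therefore swaps an ascent $a_i<a_{i+1}$, together with its translates by $n$. We denote the resulting code by $s_ia$.

From now on, $a$ and $b$ are the codes of $\lambda$ and $\mu$. Let $N_\lambda(x)$ be the number of boxes of content $x$ in $\core(\lambda)$. A step in the weak order raises $\sum_{j\le i}\ind{m<a_j}$ by one if it adds a box of content $i-mn$, and otherwise leaves this finite sum unchanged. Building both cores from the empty one gives
\begin{equation}\label{eq:flux}
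 \sum_{j\le i}\bigl(\ind{m<b_j}-\ind{m<a_j}\bigr)=N_\mu(i-mn)-N_\lambda(i-mn).
\end{equation}

We call $(\lambda,\mu)$ an \emph{affine broken ribbon} if $\lambda\prec\mu$ and $\theta=\core(\mu)/\core(\lambda)$ contains no $2\times2$ block. The second condition says that the boxes of $\theta$ have distinct contents. For such a pair, and also for $\lambda=\mu$, put
\[
 J_i=\{m\in\Z:\theta\text{ has a box of content }i-mn\}.
\]
Then $J_{i+n}=J_i+1$. We refer to the integers $i$ as \emph{sites}, and classify them as follows.
\[
\begin{array}{c|cc}
 &J_i=\varnothing&J_i\ne\varnothing\\\hline
 J_{i-1}=\varnothing&\text{idle}&\text{opening}\\
 J_{i-1}\ne\varnothing&\text{closing}&\text{interior}
\end{array}
\]
Counts, sums and products over sites are always taken modulo $n$.

Let $d=|\mu|-|\lambda|$. Let $c$ be the number of opening sites, which is also the number of closing sites. Let $\hgt$ be the number of residues that occur in the upper box of a vertical domino in $\theta$. For an opening site $i$, define
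\begin{equation}\label{eq:eps}
 \epsilon_i=\ind{a_i\in J_{i-2}}-\ind{b_i\in J_{i-2}}.
\end{equation}
The multiplicity and the boundary statistic are
\begin{align}
 M&=\sum_{s\text{ opening}}\ \prod_{\substack{i\text{ opening}\\ i\ne s}}\epsilon_i,\label{eq:M}\\
 B&=\sum_i\bigl(\ind{a_i>b_i}+\ind{a_i=b_i\in J_i}\bigr)
 +\sum_{i\text{ idle}}\bigl(\ind{a_i\in J_{i-2}}-\ind{a_i-1\in J_{i+1}}\bigr).\label{eq:B}
\end{align}
In particular, $M=0$ if $c=0$, and $M=1$ if $c=1$.

The closed $K$-$k$-Schur functions \cite{Takigiku} are
$\widetilde g^{(K)}_\lambda=\sum_{\core(\nu)\subseteq\core(\lambda)}g^{(K)}_\nu$.
For this basis we use
\begin{align*}
 \widetilde\epsilon_i&=\ind{b_i-1\in J_{i-2}}-\ind{a_i-1\in J_{i-2}},\\
 \widetilde B&=\sum_i\bigl(\ind{a_i<b_i}+\ind{a_i=b_i\in J_i}\bigr)
 +\sum_{i\text{ idle}}\bigl(\ind{a_i\in J_{i+1}}-\ind{a_i-1\in J_{i-2}}\bigr),
\end{align*}
and we form $\widetilde M$ from the $\widetilde\epsilon_i$ as in \eqref{eq:M}.

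\begin{theorem}\label{thm:main}
Let $1\le k\le K$, and let $\lambda,\mu$ be partitions with parts at most $K$. The diagonal coefficient $C^{(K)}_k(\lambda,\lambda)$ is minus the number of distinct residues of removable boxes of $\core(\lambda)$. For $\mu\ne\lambda$, the coefficient is zero unless $(\lambda,\mu)$ is an affine broken ribbon. In that case $B\ge0$ and
\begin{align}
 \sum_{k=1}^KC^{(K)}_k(\lambda,\mu)z^k
 &\equiv(-1)^{\hgt}M\,\frac{z^{d+c-1}}{(1-z)^B}\pmod{z^{K+1}},\label{eq:gf}\\
 C^{(K)}_k(\lambda,\mu)&=(-1)^{\hgt}M\binom{k-d+B-c}{k-d-c+1}.\label{eq:closed}
\end{align}
The same statements hold for $[\widetilde g^{(K)}_\mu](p_k\widetilde g^{(K)}_\lambda)$, with addable boxes in place of removable boxes and with $\widetilde M,\widetilde B$ in place of $M,B$.
\end{theorem}

The next lemma describes the sites. We need it to define the local factors.

\begin{lemma}\label{lem:sites}
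For an affine broken ribbon, every nonempty $J_i$ is an interval $[\rho_i,\sigma_i)$. An idle site has $a_i=b_i$, an opening site has $J_i=[a_i,b_i)$, and a closing site has $J_{i-1}=[b_i,a_i)$. An interior site satisfies exactly one of
\begin{align*}
 \mathrm H:&\quad \sigma_{i-1}=a_i,\quad \sigma_i=b_i,\quad \rho_{i-1}=\rho_i<b_i;\\
 \mathrm V:&\quad \rho_{i-1}=b_i,\quad \rho_i=a_i,\quad \sigma_{i-1}=\sigma_i>a_i;\\
 \mathrm X:&\quad \rho_{i-1}=\rho_i<a_i=b_i<\sigma_{i-1}=\sigma_i.
\end{align*}
If $n_{\mathrm H},n_{\mathrm V},n_{\mathrm X}$ count the interior sites of these types, then $\hgt=n_{\mathrm V}+n_{\mathrm X}$.
\end{lemma}
\begin{proof}
Taking differences in \eqref{eq:flux} gives
\begin{equation}\label{eq:diff}
 \ind{m\in J_i}-\ind{m\in J_{i-1}}=\ind{m<b_i}-\ind{m<a_i}.
\end{equation}
This proves the assertions about idle, opening and closing sites.

Pass from $a$ to $b$ by swapping ascents, and follow the entries as tokens carrying their values. If two tokens have changed order, the one that started on the left has the smaller value. Consider the cut $i$ between positions $i$ and $i+1$. Call a token a right mover at this cut if it starts on its left and ends on its right, and define left movers similarly. There are equally many of each, say $L$, and every right mover is smaller than every left mover. If $L=0$, then $J_i=\varnothing$ by \eqref{eq:flux}. Otherwise, take $m$ to be the largest value of a right mover. The left side of \eqref{eq:flux} is then $L$, so $L=1$. It follows that $J_i=[\rho_i,\sigma_i)$, where $\rho_i$ and $\sigma_i$ are the values of the right and left movers.

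Let $i$ be interior, and consider the token starting at $i$. Suppose that it ends to the left of $i$. Then $\sigma_{i-1}=a_i$, and the right mover at cut $i$ is also the right mover at cut $i-1$. Hence $\rho_{i-1}=\rho_i$, and \eqref{eq:diff} gives $\sigma_i=b_i$. This is H. Symmetrically, a token ending to the right of $i$ gives V. If the token ends at $i$, the two cuts have the same movers, and both movers pass it. This is X. The three cases are distinguished by $a_i=\sigma_{i-1}>\rho_i$, by $a_i=\rho_i$, and by $\rho_i<a_i<\sigma_{i-1}$.

Finally, each box of $\theta$ is the first box outside $\core(\lambda)$ on its diagonal. For $m\in J_{i-1}\cap J_i$, the boxes of contents $i-1-mn$ and $i-mn$ therefore form a domino. It is vertical exactly when $i-mn\in\mathcal D(\lambda)$, that is, when $a_i\le m$. No such $m$ exists in type H, while $m=\sigma_i-1$ works in types V and X.
\end{proof}

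To treat the two bases together, put
\[
 \chi(x,x')=\ind{x>x'}\ \text{ in the ordinary case},\qquad
 \chi(x,x')=\ind{x<x'}\ \text{ in the closed case}.
\]
Take indeterminates $z_i,y_i,\zeta_i,\eta_i$ indexed by $\Z/n\Z$, and set
\[
 \phi_i(x)=y_{i-1}^{\chi(b_{i-1},x)}\,\eta_{i-1}^{\chi(a_{i-1},x)}.
\]
The \emph{local factors} are
\begin{equation}\label{eq:W}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c}
 \text{site }i&W_i\\\hline
 \text{idle}&\phi_i(a_i)\\
 \text{opening}&z_i\eta_i^{\chi(a_i,b_i)}\phi_i(a_i)+\zeta_iy_i^{\chi(b_i,a_i)}\phi_i(b_i)\\
 \text{closing}&1\\
 \text{interior, H}&z_i\eta_i^{\chi(a_i,b_i)}\\
 \text{interior, V}&\zeta_iy_i^{\chi(b_i,a_i)}\\
 \text{interior, X}&z_i\zeta_i
\end{array}
\end{equation}
Put $W(\lambda,\mu)=W_1\cdots W_n$ if $\lambda=\mu$ or if $(\lambda,\mu)$ is an affine broken ribbon. Put $W(\lambda,\mu)=0$ for all other pairs.

For the equivariant rule, let $T$ be the diagonal torus of $SL_n$, with representation ring
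\[
 R=\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]/(t_1\cdots t_n-1),\qquad t_{i+n}=t_i.
\]
Write $\mathbb L=K^T_*(\mathrm{Gr}_{SL_n})$. Let $\xi_\lambda$ be its Schubert basis from \cite{LSS}, and put $\widetilde\xi_\lambda=\sum_{\core(\nu)\subseteq\core(\lambda)}\xi_\nu$. Setting all $t_i=1$ sends these classes to $g^{(K)}_\lambda$ and $\widetilde g^{(K)}_\lambda$. For $1\le j,l\le n$, the translation
\[
 \gamma_{jl}:\ i\longmapsto i+n\ind{i\equiv j}-n\ind{i\equiv l}
\]
defines a fixed-point class in $\mathbb L$; the conventions are recalled in Section~\ref{sec:equiv}. Working over the fraction field of $R$, let $\mathcal K(u,v)$ be the polynomial of degree less than $n$ in each variable such that
\begin{equation}\label{eq:interp}
 \mathcal K(t_j^{-1},t_l)=\gamma_{jl}\qquad(1\le j,l\le n).
\end{equation}
Let $\widetilde{\mathcal K}(u,v)$ be the solution of \eqref{eq:interp} that is $uv$ times a polynomial with the same degree bounds. Define $p_k^T$ by the expansion at $u=1$
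\[
 -\frac{\partial\mathcal K}{\partial u}(u,u^{-1})=\sum_{k\ge1}p_k^T\,(1-u)^{k-1},
\]
and define $\widetilde p_k^{\,T}$ from $\widetilde{\mathcal K}$ in the same way.

\begin{theorem}\label{thm:equiv}
The coefficients of $\mathcal K$ lie in $\mathbb L$, and $p^T_k$ specializes to $p_k$ for $1\le k\le K$. With
\begin{equation}\label{eq:eqweights}
 y_i=t_iu,\qquad z_i=1-t_iu,\qquad \eta_i=v/t_i,\qquad \zeta_i=1-v/t_i,
\end{equation}
we have
\begin{align}
 [\xi_\mu]\bigl(\mathcal K(u,v)\,\xi_\lambda\bigr)&=W(\lambda,\mu),\label{eq:eqkernel}\\
 \sum_{k\ge1}[\xi_\mu]\bigl(p^T_k\xi_\lambda\bigr)(1-u)^{k-1}
 &=-\frac{\partial W(\lambda,\mu)}{\partial u}\Big|_{v=1/u}.\label{eq:eqMN}
\end{align}
For an affine broken ribbon with an idle site, $u$ times \eqref{eq:eqMN} is zero or a signed monomial in the $z_i$ and $y_i^{\pm1}$, given explicitly by Lemma~\ref{lem:special}. The same statements hold for $\widetilde{\mathcal K}$, $\widetilde p_k^{\,T}$ and $\widetilde\xi_\lambda$, with the closed local factors.
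\end{theorem}

For the refined rule, we allow arbitrary partitions and take parameters $\alpha_1,\alpha_2,\ldots$ and $\beta_1,\beta_2,\ldots$. The refined canonical Grothendieck functions \cite{HJKSS} are given by
\begin{equation}\label{eq:G}
 \mathsf G_\lambda(x_1,\ldots,x_N)=
 \frac{\det\Bigl[x_j^{\lambda_l+N-l}\prod_{m<l}(1-\beta_mx_j)\prod_{m\le\lambda_l}(1-\alpha_mx_j)^{-1}\Bigr]_{l,j=1}^N}
 {\prod_{l<j}(x_l-x_j)}.
\end{equation}
Let $\sg_\lambda$ be the Hall-dual basis. A nonempty diagram $\mu/\lambda$ is a \emph{corner-connected broken ribbon} if it has no $2\times2$ block and is connected through edges and vertices. Its rows then form an interval $r_0\le l\le r_1$. Following \cite{HT}, put $r=r_1-r_0+1$ and
\[
 \tau_-=\ind{r_0>1\text{ and }\lambda_{r_0-1}=\mu_{r_0}},\qquad
 \tau_+=\ind{\lambda_{r_1}=\lambda_{r_1+1}}.
\]

\begin{theorem}\label{thm:refined}
For $k\ge1$, the coefficient $[\sg_\lambda](p_k\sg_\lambda)$ is the sum of $\alpha_j^k-\beta_l^k$ over the removable boxes $(l,j)$ of $\lambda$. For $\mu\ne\lambda$, the coefficient $[\sg_\mu](p_k\sg_\lambda)$ is zero unless $\lambda\subset\mu$ and $\mu/\lambda$ is a corner-connected broken ribbon. If this diagram has $d$ boxes and $c$ edge-connected components, then
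\begin{equation}\label{eq:refined}
 \sum_{k\ge1}[\sg_\mu](p_k\sg_\lambda)\,z^k=
 \frac{(-1)^{r-c}\,z^{d+c-1}\displaystyle\prod_{r_0\le l<r_1,\ \lambda_l=\mu_{l+1}}(\beta_l-\alpha_{\lambda_l})}
 {\displaystyle\prod_{l=r_0-\tau_-}^{r_1-1+\tau_+}(1-\beta_lz)\ \prod_{j=\lambda_{r_1}+\tau_+}^{\mu_{r_0}-\tau_-}(1-\alpha_jz)}.
\end{equation}
\end{theorem}

The specialization $\alpha_j=-\alpha$, $\beta_l=\beta$ is the closed formula of \cite{KP}. The specialization $\alpha_j=0$, $\beta_l=1$ is \eqref{eq:HT}, where $B=r-1+\tau_-+\tau_+$.

Theorem~\ref{thm:main} also determines the exact support of the affine product.

\begin{corollary}
For an affine broken ribbon and $k\le K$, we have $C^{(K)}_k(\lambda,\mu)\ne0$ if and only if both of the following hold.
\begin{enumerate}
\item Exactly one $\epsilon_i$ is zero, or none is zero and $\sum_i\epsilon_i\ne0$.
\item Either $k=d+c-1$, or $k>d+c-1$ and $B>0$.
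\end{enumerate}
A nonzero coefficient has $M=\pm1$ unless $k=K=d+c-1$.
\end{corollary}
\begin{proof}
By \eqref{eq:M}, $M=0$ if two of the $\epsilon_i$ vanish, and $M=\pm1$ if exactly one does. If none does, then $M=(\prod_i\epsilon_i)(\sum_i\epsilon_i)$. The criterion now follows from \eqref{eq:gf}. When no $\epsilon_i$ vanishes, Lemma~\ref{lem:special} shows that there is no idle site. Then $d+c-1\ge K$ by \eqref{eq:noidle}, which gives the last assertion.
\end{proof}

\begin{example}
Let $K=k=3$ and $\lambda=(2,1)$, so that $(a_1,\ldots,a_4)=(1,0,2,1)$. The affine broken ribbons with $d\le2$ are listed below.
\begin{center}\small
\begin{tabular}{@{}lllrrrrrr@{}}
\toprule
$\mu$&$\core(\mu)$&$(b_1,\ldots,b_4)$&$d$&$c$&$\hgt$&$M$&$B$&$C^{(3)}_3$\\
\midrule
$(2,2)$&$(2,2)$&$(0,0,2,2)$&1&1&0&1&1&1\\
$(2,1,1)$&$(3,1,1)$&$(1,2,0,1)$&1&1&0&1&1&1\\
$(3,1,1)$&$(4,1,1)$&$(1,2,1,0)$&2&1&0&1&1&1\\
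$(2,2,1)$&$(3,2,1)$&$(0,2,0,2)$&2&2&0&2&2&2\\
$(2,1,1,1)$&$(3,1,1,1)$&$(2,1,0,1)$&2&1&1&1&2&$-2$\\
\bottomrule
\end{tabular}
\end{center}
In the fourth row, $J_0=\{0\}$, $J_2=\{0,1\}$ and $\epsilon_2=\epsilon_4=1$, so $M=2$. The contributing terms with $d=3$ have $c=1$ and coefficient $(-1)^{\hgt}$. Omitting the superscript $(3)$, we obtain
\begin{align*}
 p_3\,g_{21}={}&-2g_{21}+g_{22}+g_{211}+g_{311}+2g_{221}-2g_{2111}\\
 &+g_{321}-g_{3111}-g_{222}-g_{2211}+g_{21111}.
\end{align*}
\end{example}

\begin{example}
Let $K=4$, $\lambda=(2,1,1,1)$ and $\mu=(3,1,1,1,1)$. The codes have $(a_1,\ldots,a_5)=(1,2,0,1,1)$ and $(b_1,\ldots,b_5)=(2,1,1,0,1)$. The diagram $\theta$ consists of the two distant boxes $(1,4)$ and $(5,1)$. Here $\epsilon_1=0$, $\epsilon_3=-1$, $\hgt=0$ and $d=c=B=2$. The coefficients for $k=1,2,3,4$ are $0,0,-1,-2$. Thus neither the connectivity condition nor the sign in \eqref{eq:HT} persists outside the stable range.
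\end{example}

\section{The product formula}\label{sec:product}
\subsection{The two-row model}
A \emph{move} on a pair of integers $(x,x')$ is either a \emph{stay}, which leaves the pair unchanged, or a \emph{swap} to $(x',x)$. A swap is allowed only if $x<x'$.

A \emph{configuration} from $a$ to $b$ consists of three integer sequences $\sigma,a',\rho$, each increasing by $1$ under $i\mapsto i+n$, such that
\begin{equation}\label{eq:vertices}
 (a_i,\sigma_i)\longrightarrow(\sigma_{i-1},a'_{i+1}),\qquad
 (\rho_{i-1},a'_{i+1})\longrightarrow(b_i,\rho_i)
\end{equation}
are moves for every $i$. We call these the lower and upper vertices at $i$. A lower vertex has weight $\zeta_i$ if it is a swap, and weight $\eta_i^{\chi(x,x')}$ if it is a stay of $(x,x')$. For an upper vertex the weights are $z_i$ and $y_i^{\chi(x,x')}$. Let $Z(\lambda,\mu)$ be the sum, over all configurations, of the product of the $2n$ weights in one period.

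We use two observations. First, $\rho_{i-1}<\rho_i$ for some $i$, and likewise for $\sigma$. Hence
\begin{equation}\label{eq:stay}
 \text{each row contains a stay of a pair $(x,x')$ with $x<x'$.}
\end{equation}
Second, a row can be cut at any stay. The upper vertex at $j$ is a stay exactly when $\rho_j=a'_{j+1}$ and $\rho_{j+n-1}=b_{j+n}$. An upper row with a stay at $j$ is therefore the same as a succession of moves at the positions $(i,i+1)$, for $i=j+1,\ldots,j+n-1$, that transforms $(a'_{j+1},\ldots,a'_{j+n})$ into $(b_{j+1},\ldots,b_{j+n})$. A lower row with a stay at $j$ has the same description from $a$ to $a'$, with $i$ decreasing. In particular, the sum $Z(\lambda,\mu)$ is finite.

\begin{proposition}\label{prop:product}
In both the ordinary and the closed case, $Z(\lambda,\mu)=W(\lambda,\mu)$. For an affine broken ribbon,
\begin{equation}\label{eq:d}
 d=c+n_{\mathrm H}+n_{\mathrm V}+2n_{\mathrm X}.
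\end{equation}
\end{proposition}
\begin{proof}
Suppose that a configuration exists. Cutting both rows shows that $\lambda\preceq\mu$, and that $|\mu|-|\lambda|$ is the number of swaps in a period. A move preserves the multiset of its two entries. Therefore $f_i=\ind{m<\sigma_i}-\ind{m<\rho_i}$ satisfies
\[
 f_i-f_{i-1}=\ind{m<b_i}-\ind{m<a_i}.
\]
For fixed $m$, we have $f_i=0$ when $i$ is sufficiently negative. By \eqref{eq:flux}, $f_i$ is the number of boxes of $\theta$ with content $i-mn$. Since $f_i\le1$, either $\lambda=\mu$ or $(\lambda,\mu)$ is an affine broken ribbon. Moreover,
\begin{equation}\label{eq:forced}
 \rho_i\le\sigma_i,\qquad J_i=[\rho_i,\sigma_i).
\end{equation}

Now fix such a pair $(\lambda,\mu)$. Eliminating $a'_{i+1}$ from \eqref{eq:vertices} leaves four possible states at site $i$. The letters H, V, X refer to the conditions displayed in Lemma~\ref{lem:sites}.
\[
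\renewcommand{\arraystretch}{1.35}
\begin{array}{cc|c|c}
 \text{lower}&\text{upper}&\text{condition}&\text{weight}\\\hline
 \text{stay}&\text{stay}&\sigma_{i-1}=a_i,\ \rho_{i-1}=b_i,\ \rho_i=\sigma_i&\phi_{i+1}(\rho_i)\\
 \text{stay}&\text{swap}&\mathrm H&z_i\eta_i^{\chi(a_i,b_i)}\\
 \text{swap}&\text{stay}&\mathrm V&\zeta_iy_i^{\chi(b_i,a_i)}\\
 \text{swap}&\text{swap}&\mathrm X&z_i\zeta_i
\end{array}
\]
By \eqref{eq:forced}, the first state occurs exactly when $J_i=\varnothing$, and $(\rho_i,\sigma_i)$ is determined whenever $J_i\ne\varnothing$. An interior site thus has exactly one state, of weight $W_i$. A closing site satisfies the condition of the first state, because $J_{i-1}=[b_i,a_i)$.

It remains to choose $x=\rho_{i-1}=\sigma_{i-1}$ for each $i$ with $J_{i-1}=\varnothing$. Site $i-1$ is in the first state, so it places no restriction on $x$ and has weight $\phi_i(x)$. We assign this weight to site $i$. If $i$ is idle, then $x=a_i=b_i$, and we obtain $\phi_i(a_i)$. If $i$ is opening, then $(\rho_i,\sigma_i)=(a_i,b_i)$. There are exactly two possibilities, namely state H with $x=a_i$ and state V with $x=b_i$. Their total weight is the opening factor in \eqref{eq:W}. After this reassignment, closing sites carry weight $1$.

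The choices at different opening sites are independent, so $Z=W_1\cdots W_n$. There are $2^c\ge1$ configurations, and counting the swaps in any one of them gives \eqref{eq:d}.
\end{proof}

For an affine broken ribbon with no idle site, \eqref{eq:d} gives
\begin{equation}\label{eq:noidle}
 n=2c+n_{\mathrm H}+n_{\mathrm V}+n_{\mathrm X}\le d+c.
\end{equation}

\subsection{Specialization and differentiation}
We use a bar to denote the substitution
\[
 \eta_i=1/y_i,\qquad\zeta_i=-z_i/y_i.
\]
Let $D$ be a derivation that annihilates every $\zeta_i$ and $\eta_i$, and write $\partial F=\overline{DF}$. In each application below, $D$ differentiates in the variable of the upper row.

\begin{lemma}\label{lem:special}
The factors $\overline{W_i}$ at sites that are not closing are as follows.
\begin{equation}\label{eq:special}
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c}
 \text{site }i&\text{ordinary}&\text{closed}\\\hline
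 \text{idle}&y_{i-1}^{-\ind{a_i\in J_{i-2}}}&y_{i-1}^{\ind{a_i-1\in J_{i-2}}}\\
 \text{opening}&\epsilon_iz_i(1-y_{i-1})/y_{i-1}&\widetilde\epsilon_iz_i(1-y_{i-1})/y_i\\
 \mathrm H&z_iy_i^{-\ind{a_i>b_i}}&z_iy_i^{-\ind{a_i<b_i}}\\
 \mathrm V&-z_iy_i^{-\ind{a_i\ge b_i}}&-z_iy_i^{-\ind{a_i\le b_i}}\\
 \mathrm X&-z_i^2/y_i&-z_i^2/y_i
\end{array}
\end{equation}
An affine broken ribbon with an idle site has an opening site $s$ such that $s-1$ is idle. For any such $s$, we have $\epsilon_s=\widetilde\epsilon_s=0$ and
\begin{equation}\label{eq:leibniz}
 \overline W=0,\qquad \partial W=\partial W_s\prod_{i\ne s}\overline{W_i},
\end{equation}
where
\begin{equation}\label{eq:derivative}
 \partial W_s=
 \begin{cases}
 \displaystyle\partial z_s-z_s\frac{\partial y_s}{y_s}+\ind{a_{s-1}-1\in J_s}\,z_s\frac{\partial y_{s-1}}{y_{s-1}}&\text{(ordinary)},\\[3mm]
 \displaystyle\frac1{y_s}\Bigl(\partial z_s-\ind{a_{s-1}\in J_s}\,z_s\frac{\partial y_{s-1}}{y_{s-1}}\Bigr)&\text{(closed)}.
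 \end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $J_{i-1}=\varnothing$. By \eqref{eq:diff} at $i-1$, the value $\overline{\phi_i(x)}$ is $y_{i-1}^{-\ind{x\in J_{i-2}}}$ in the ordinary case and $y_{i-1}^{\ind{x-1\in J_{i-2}}}$ in the closed case. This gives the idle factors. An opening site has $a_i<b_i$, so $\overline{W_i}$ is $\overline{\phi_i(a_i)}-\overline{\phi_i(b_i)}$ multiplied by $z_i$ or by $z_i/y_i$, respectively. This gives the opening factors. The interior factors are immediate from \eqref{eq:W}.

Moving right from an idle site, let $s$ be the first site with $J_s\ne\varnothing$. Then $s$ is opening and $s-1$ is idle. Since $J_{s-2}=\varnothing$, we have $\epsilon_s=\widetilde\epsilon_s=0$ and $\overline{W_s}=0$, which gives \eqref{eq:leibniz}. Put $x=a_{s-1}=b_{s-1}$ and $q=y_{s-1}\eta_{s-1}$. In the two cases, $W_s$ equals
\[
 z_sq^{\ind{x>a_s}}+\zeta_sy_sq^{\ind{x>b_s}}
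 \qquad\text{and}\qquad
 z_s\eta_sq^{\ind{x<a_s}}+\zeta_sq^{\ind{x<b_s}}.
\]
Differentiating, with $\overline q=1$, $\partial q=\partial y_{s-1}/y_{s-1}$ and $J_s=[a_s,b_s)$, gives \eqref{eq:derivative}.
\end{proof}

\section{Proofs of the affine rules}\label{sec:affine}
\subsection{The Pieri operators}
Write $|a\rangle$ for $g^{(K)}_\lambda$ in the ordinary case and for $\widetilde g^{(K)}_\lambda$ in the closed case. The affine $0$-Hecke algebra has generators $T_i$, $i\in\Z/n\Z$, which satisfy $T_i^2=-T_i$ and the braid relations. Its quotient by the left ideal generated by $T_1,\ldots,T_K$ has basis $T_{w_\lambda}$. We identify this module with $\Lambda_{(K)}$ by $T_{w_\lambda}\mapsto g^{(K)}_\lambda$. In the ordinary case the action is
\begin{equation}\label{eq:T}
 T_i|a\rangle=\ind{a_i<a_{i+1}}\,|s_ia\rangle-\chi(a_i,a_{i+1})\,|a\rangle.
\end{equation}

The same formula holds in the closed case. Indeed, the idempotents $\pi_i=1+T_i$ satisfy the braid relations, and $\pi_w=\sum_{w'\le w}T_{w'}$. Bruhat order on Grassmannian elements is inclusion of cores, so $\widetilde g^{(K)}_\lambda=\pi_{w_\lambda}\cdot1$. If $a_i<a_{i+1}$, it follows that $\pi_i|a\rangle=|s_ia\rangle$. Otherwise, either $s_iw_\lambda<w_\lambda$ or $s_iw_\lambda=w_\lambda s_j$ with $j\ne0$. In both of these cases $\pi_i|a\rangle=|a\rangle$.

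For $A\subsetneq\Z/n\Z$, let $T_A^{\downarrow}$ be the product of the $T_i$, $i\in A$, with $T_{i+1}$ to the left of $T_i$ whenever both occur. Let $T_A^{\uparrow}$ be the reversed product. The Pieri rule \cite[Section~7]{LSS} states that, for $r\le K$, multiplication by $h_r$ is the operator $\sum_{|A|=r}T_A^\downarrow$. Define
\[
 \mathbf H=\sum_{A\subsetneq\Z/n\Z}\Bigl(\prod_{i\in A}z_i\Bigr)T_A^{\downarrow},\qquad
 \mathbf E=\sum_{A\subsetneq\Z/n\Z}\Bigl(\prod_{i\in A}\zeta_i\Bigr)T_A^{\uparrow}.
\]
Let $\mathbf W$ be the operator $|a\rangle\mapsto\sum_\mu W(\lambda,\mu)|b\rangle$. This sum is finite by \eqref{eq:d}.

\begin{lemma}\label{lem:operator}
Suppose that $y_i=1-z_i$ and $\eta_i=1-\zeta_i$ for all $i$. If $z_j=\zeta_l=0$, then
\begin{equation}\label{eq:cut}
\begin{split}
 \mathbf W={}&(1+z_{j+n-1}T_{j+n-1})\cdots(1+z_{j+1}T_{j+1})\\
 &\times(1+\zeta_{l+1}T_{l+1})\cdots(1+\zeta_{l+n-1}T_{l+n-1}).
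\end{split}
\end{equation}
In general, $\mathbf W\equiv\mathbf H\mathbf E$ modulo the ideal $(z_1\cdots z_n,\ \zeta_1\cdots\zeta_n)$.
\end{lemma}
\begin{proof}
By \eqref{eq:T}, the vertex weights are the matrix entries of $1+z_iT_i$ and $1+\zeta_iT_i$. If $z_j=\zeta_l=0$, the upper vertex at $j$ and the lower vertex at $l$ contribute only as stays, with weight $1$. Cutting the rows there and using Proposition~\ref{prop:product} gives \eqref{eq:cut}. The right side of \eqref{eq:cut} is also the value of $\mathbf H\mathbf E$ at $z_j=\zeta_l=0$. Hence the two operators agree on every monomial that omits some $z_j$ and some $\zeta_l$.
\end{proof}

\subsection{The boundary formula}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum over idle sites in \eqref{eq:B} has at most one negative term for each opening site. Each of the $c$ closing sites has $a_i>b_i$. Hence $B\ge0$. Exchanging the roles of opening and closing sites gives $\widetilde B\ge0$.

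Use the weights
\begin{equation}\label{eq:homog}
 z_i=z,\qquad y_i=y=1-z,\qquad \zeta_i=-\frac w{1-w},\qquad\eta_i=\frac1{1-w},
\end{equation}
and take $D=z\,\partial/\partial z$. The bar is now the substitution $w=z$. The operator $\mathbf H$ is multiplication by $\sum_{r\le K}h_rz^r$, and $\mathbf W\equiv\mathbf H\mathbf E$ modulo $(z^n,w^n)$.

We first identify $\mathbf E$. Lemma~\ref{lem:special} gives $\overline{W(\lambda,\lambda)}=1$. For an affine broken ribbon, $\overline W$ is zero if there is an idle site. Otherwise it is divisible by $z^n$, by \eqref{eq:special} and \eqref{eq:noidle}. Thus $\mathbf H\overline{\mathbf E}\equiv1\pmod{z^n}$, and so
\begin{equation}\label{eq:inverse}
 \mathbf E\equiv\text{multiplication by }H(w)^{-1}\pmod{w^n}.
\end{equation}
The derivation $D$ preserves the ideal $(z^n,w^n)$, and $zH'(z)/H(z)=\sum_{k\ge1}p_kz^k$. Therefore
\begin{equation}\label{eq:logder}
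 \sum_{k=1}^KC^{(K)}_k(\lambda,\mu)z^k\equiv\partial W(\lambda,\mu)\pmod{z^n},
\end{equation}
and likewise in the closed case. This proves the vanishing assertion. We evaluate the right side in three cases.

\emph{The diagonal.} Here $W=\bigl((1-z)/(1-w)\bigr)^e$, where $e=\sum_i\chi(a_i,a_{i+1})$. Thus $\partial W=-ez/(1-z)$. The integer $e$ counts removable residues in the ordinary case and addable residues in the closed case.

\emph{An affine broken ribbon with an idle site.} Choose $s$ as in Lemma~\ref{lem:special}. Since $\epsilon_s=0$, the multiplicity $M$ is the product of the other $\epsilon_i$, and similarly for $\widetilde M$. If a second opening site follows an idle site, then $\partial W$, $M$ and $\widetilde M$ all vanish. We may therefore assume that $s$ is unique. By \eqref{eq:derivative},
\[
 \partial W_s=z\,y^{-1+\ind{a_{s-1}-1\in J_s}}\quad\text{(ordinary)},\qquad
 \partial W_s=z\,y^{-1-\ind{a_{s-1}\in J_s}}\quad\text{(closed)}.
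\]
Every other opening site contributes $\epsilon_iz^2/y$ or $\widetilde\epsilon_iz^2/y$ to \eqref{eq:leibniz}. By \eqref{eq:special}, the interior sites contribute the sign $(-1)^{n_{\mathrm V}+n_{\mathrm X}}=(-1)^{\hgt}$. The total exponent of $z$ is
\[
 2c-1+n_{\mathrm H}+n_{\mathrm V}+2n_{\mathrm X}=d+c-1.
\]

It remains to count the factors $y^{-1}$. The condition $a_i=b_i\in J_i$ holds exactly at sites of type X and at sites of type V with $a_i=b_i$. In the ordinary case, each interior site therefore contributes its term in the first sum of \eqref{eq:B}. The remaining terms of that sum come from the $c$ closing sites, and they match the $c$ factors $y^{-1}$ from the opening sites. The idle factors and the indicator in $\partial W_s$ give the second sum. The total is $B$. In the closed case the same count gives $\widetilde B$, since the non-interior sites with $a_i<b_i$ are the $c$ opening sites. This proves \eqref{eq:gf} when there is an idle site.

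\emph{An affine broken ribbon with no idle site.} By \eqref{eq:noidle}, it suffices to compute modulo $z^{d+c}$. The product of the interior factors is a power series in $z,w$ with lowest term
\[
 (-1)^{\hgt}z^{n_{\mathrm H}+n_{\mathrm X}}w^{\hgt},
\]
of total degree $d-c$. Each opening factor is $z-w$ plus terms of higher degree. Together with \eqref{eq:special}, this gives
\[
 \partial W_i=z+O(z^2),\qquad\overline{W_i}=\epsilon_iz^2+O(z^3)\qquad(i\text{ opening}).
\]
In the product rule, a term that differentiates an interior factor is $O(z^{d+c})$. The term that differentiates the opening factor at $s$ is
\[
 (-1)^{\hgt}z^{d+c-1}\prod_{\substack{i\text{ opening}\\i\ne s}}\epsilon_i+O(z^{d+c}).
\]
Summing over $s$ gives \eqref{eq:gf}, also when $c=0$. The closed case is identical, with $\widetilde\epsilon_i$ in place of $\epsilon_i$.

Finally, \eqref{eq:closed} follows from \eqref{eq:gf} and $[z^j](1-z)^{-B}=\binom{B+j-1}{j}$.
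\end{proof}

Before differentiation, the same argument gives multiplication by every hook Schur function in $\Lambda_{(K)}$.

\begin{corollary}
Let $i\ge1$, $j\ge0$ and $i+j\le K$. With the weights \eqref{eq:homog},
\[
 [g^{(K)}_\mu]\bigl(s_{(i,1^j)}\,g^{(K)}_\lambda\bigr)=(-1)^j\sum_{l=0}^j[z^{i+l}w^{j-l}]\,W(\lambda,\mu),
\]
and likewise for the closed basis.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:operator} and \eqref{eq:inverse}, $\mathbf W$ is multiplication by $H(z)/H(w)$ modulo $(z^n,w^n)$. Now use $s_{(i,1^j)}=\sum_{l=0}^j(-1)^lh_{i+l}e_{j-l}$.
\end{proof}

\begin{remark}
By \eqref{eq:inverse}, the operator $\sum_{|A|=r}T_A^\uparrow$ is multiplication by $\sum_{j=1}^r\binom{r-1}{j-1}e_j$, which differs from $e_r$ for $2\le r\le K$. This matters when comparing our coefficients with the word counts in \cite{Nguyen}, where that operator is taken as the noncommutative $e_r$. Our proof does not use the results of \cite{Nguyen}.
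\end{remark}

\subsection{The equivariant rule}\label{sec:equiv}
The level-zero affine $K$-nilHecke ring $\mathbb K=\bigoplus_wR\,T_w$ contains the affine symmetric group, through
\[
 s_i=1+(1-t_i/t_{i+1})T_i.
\]
An affine permutation $w$ satisfies $w\,t_i=t_{w(i)}\,w$ in $\mathbb K$. We use the following result of \cite[Section~5]{LSS}. The ring $\mathbb L$ is the centralizer of $R$ in $\mathbb K$, and its basis element $\xi_\lambda$ is $T_{w_\lambda}$ plus an $R$-linear combination of the $T_w$ with $w$ not Grassmannian. The latter elements span a left ideal. Consequently, multiplication by $\sum_wf_wT_w\in\mathbb L$ is given in the basis $\xi_\lambda$ by the $R$-linear operator $\sum_wf_wT_w$, with each $T_i$ acting by \eqref{eq:T}. The same holds for $\widetilde\xi_\lambda$, since the change of basis has integer entries.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The permutation $c_j=s_{j+n-1}\cdots s_{j+1}$ sends $i+1$ to $i+n\ind{i\equiv j}$. Hence
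\begin{equation}\label{eq:word}
 \gamma_{jl}=c_jc_l^{-1}=(s_{j+n-1}\cdots s_{j+1})(s_{l+1}\cdots s_{l+n-1}).
\end{equation}
This element fixes every residue, so it lies in $\mathbb L$. For $f\in R$ we have
\[
 s_i\,fT_w=s_i(f)\bigl(1+(1-t_i/t_{i+1})T_i\bigr)T_w.
\]
By induction, any word in the $s_i$ may be expanded as follows. Replace each letter $s_i$ by $1+(1-f)T_i$, where $f$ is the image of $t_i/t_{i+1}$ under the preceding part of the word. Then multiply out as if the scalars commuted with the $T_i$, writing them on the left.

In the first bracket of \eqref{eq:word}, the letter $s_i$ has $f=t_i/t_j$. In the second it has $f=c_j(t_{l+1}/t_{i+1})=t_l/t_i$. Comparison with \eqref{eq:cut} shows that, for the weights \eqref{eq:eqweights}, the value of $\mathbf W$ at $(u,v)=(t_j^{-1},t_l)$ is multiplication by $\gamma_{jl}$.

Each upper vertex weight has degree at most one in $u$, and each lower one has degree at most one in $v$. In the ordinary case, the stays in \eqref{eq:stay} have weight $1$. By Proposition~\ref{prop:product}, $\mathbf W$ then has degree less than $n$ in each variable. In the closed case, these stays have weights of the form $t_iu$ and $v/t_i$. Then $\mathbf W/(uv)$ is a polynomial with the same degree bounds. By uniqueness of interpolation, $\mathbf W$ is multiplication by $\mathcal K$ or $\widetilde{\mathcal K}$, respectively. This proves \eqref{eq:eqkernel}, and differentiation gives \eqref{eq:eqMN}.

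Applying $\mathbf W$ to $\xi_\varnothing=1$ shows that both kernels have coefficients in $\mathbb L$. At $t_i=1$, the weights \eqref{eq:eqweights} become \eqref{eq:homog}, with $u=1-z$ and $v=1/(1-w)$. Thus \eqref{eq:logder} shows that $p_k^T$ and $\widetilde p_k^{\,T}$ specialize to $p_k$ for $k\le K$.

For the monomial assertion, apply Lemma~\ref{lem:special} with $D=-u\,\partial/\partial u$. The bar is $v=1/u$, and $\partial z_i=y_i=-\partial y_i$. By \eqref{eq:derivative}, $\partial W_s$ is $y_s^{\ind{a_{s-1}-1\in J_s}}$ in the ordinary case and $y_s^{-\ind{a_{s-1}\in J_s}}$ in the closed case. Since $1-y_{i-1}=z_{i-1}$, every other factor in \eqref{eq:leibniz} is zero or a signed monomial.
\end{proof}

\section{Proof of the refined rule}\label{sec:refined}
We begin with the Pieri rule. It is the one-variable case of the known branching rule for $\mathsf G_\mu$ (see \cite{IMS}), and we include a proof in the normalization \eqref{eq:G}.

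\begin{lemma}\label{lem:pieri}
The coefficient of $\sg_\mu$ in $H(z)\sg_\lambda$ is zero unless $\mu/\lambda$ is a horizontal strip. In that case it equals
\[
 \prod_{(l,j)\in\mu/\lambda}\frac z{1-\alpha_jz}\ \prod_{l:\ \lambda_l>\mu_{l+1}}\frac{1-\beta_lz}{1-\alpha_{\lambda_l}z}.
\]
\end{lemma}
\begin{proof}
By duality, we need the coefficient of $\mathsf G_\lambda(x_1,\ldots,x_N)$ in $\mathsf G_\mu(x_1,\ldots,x_N,z)$ for large $N$. Put
\[
 X_j=1/x_j,\qquad \psi_l(X)=\prod_{m<l}(X-\beta_m),\qquad f_m(X)=\prod_{j\le m}(X-\alpha_j)^{-1}.
\]
Then \eqref{eq:G} reads $\mathsf G_\lambda=\det[\psi_l(X_j)f_{\lambda_l}(X_j)]\big/\prod_{l<j}(X_j-X_l)$.

Consider the determinant for $\mu$, with last variable $Y=1/z$. Divide each row by its last entry, and then subtract from each row the following one. The last column becomes $(0,\ldots,0,1)^{\top}$. Put $F_m=f_m(X)/f_m(Y)$, so that $F_m-F_{m-1}=(Y-X)F_m/(Y-\alpha_m)$. For $l\le N$, the entry in row $l$ and the column of $X$ is $\psi_l(X)/\psi_l(Y)$ times
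\[
 F_{\mu_l}-\frac{X-\beta_l}{Y-\beta_l}F_{\mu_{l+1}}
 =(Y-X)\Bigl(\frac{F_{\mu_{l+1}}}{Y-\beta_l}+\sum_{m=\mu_{l+1}+1}^{\mu_l}\frac{F_m}{Y-\alpha_m}\Bigr).
\]
The factors $Y-X_j$ cancel against the Vandermonde product. By multilinearity, $\mathsf G_\lambda$ occurs only when $\mu_{l+1}\le\lambda_l\le\mu_l$ for all $l$, and its coefficient is
\[
 \prod_l\frac{f_{\mu_l}(Y)}{f_{\lambda_l}(Y)}\prod_{l:\ \lambda_l>\mu_{l+1}}\frac{Y-\beta_l}{Y-\alpha_{\lambda_l}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
To a box $\square=(l,j)$ attach the weights
\begin{equation}\label{eq:box}
 z_\square=\frac z{1-\alpha_jz},\quad y_\square=\frac{1-\beta_lz}{1-\alpha_jz},\quad
 \zeta_\square=\frac{-w}{1-\beta_lw},\quad\eta_\square=\frac{1-\alpha_jw}{1-\beta_lw}.
\end{equation}
For $i\in\Z$, define an operator $U_i(z)$ as follows. If $\nu$ has an addable box $\square$ of content $i$, it sends $\sg_\nu$ to $\sg_\nu+z_\square\sg_{\nu\cup\square}$. If $\nu$ has a removable box $\square$ of content $i$, it multiplies $\sg_\nu$ by $y_\square$. Otherwise it fixes $\sg_\nu$. The inverse $U_i(w)^{-1}$ has the same description with $\zeta_\square$ and $\eta_\square$.

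Applying the $U_i(z)$ to $\sg_\lambda$ in increasing order of $i$ produces each horizontal strip $\mu/\lambda$ once. The box $(l,\lambda_l)$ is removable at its turn exactly when $\lambda_l>\mu_{l+1}$. By Lemma~\ref{lem:pieri}, this ordered product is multiplication by $H(z)$. Fix $\mu$, and work modulo the invariant span of the $\sg_\nu$ with $\nu\nsubseteq\mu$. Only finitely many factors then differ from the identity. Multiplication by $H(w)^{-1}$ is the product of the $U_i(w)^{-1}$ in the opposite order. In particular, we may assume that $\lambda\subseteq\mu$.

Take $N\ge|\mu|+3$ and $n=2N$. Every $\nu\subseteq\mu$ is its own $n$-core, and its code takes only the values $0,1$ on $-N<i\le N$. The terms of $[\sg_\mu]\bigl(H(z)H(w)^{-1}\sg_\lambda\bigr)$ are the configurations of Section~\ref{sec:product}, in the ordinary case, with both rows cut at $N$. Each vertex uses the weights of the box that it adds or finds removable.

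We claim that, for a vertex at $i$, this is always the last box of $\mu$ on the diagonal of content $i$. The claim could fail only at a lower vertex whose upper vertex is a swap. In that situation $a'_{i+1}=1$, so the lower vertex neither adds a box nor finds a removable one. This proves the claim. Proposition~\ref{prop:product} now gives
\[
 [\sg_\mu]\bigl(H(z)H(w)^{-1}\sg_\lambda\bigr)=W(\lambda,\mu).
\]
Here site $i$, for $-N<i\le N$, carries the weights \eqref{eq:box} of the last box of $\mu$ with content $i$. If there is no such box, we take $z_i=\zeta_i=0$ and $y_i=\eta_i=1$. With $D=z\,\partial/\partial z$ and the substitution $w=z$, the required generating series is $\partial W$.

If $\lambda=\mu$, then $W$ is the product of $y_\square\eta_\square$ over the removable boxes. The diagonal formula follows from
\[
 \frac{\partial y_\square}{y_\square}=\frac1{1-\alpha_jz}-\frac1{1-\beta_lz}.
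\]

If $\lambda\ne\mu$, we may assume that $\mu/\lambda$ has no $2\times2$ block. The site $N$ is idle. The opening sites are the contents of the southwest boxes of the edge-connected components. At such a site, $a_i=0$, $b_i=1$ and $J_{i-2}\subseteq\{0\}$. Thus $\epsilon_i=1$ if $\mu/\lambda$ has a box of content $i-2$, and $\epsilon_i=0$ otherwise. The first alternative says that the component touches the preceding one at a vertex, namely at a removable box of $\lambda$ with content $i-1$. By \eqref{eq:leibniz}, $\partial W=0$ unless $\mu/\lambda$ is corner-connected.

Suppose that it is, and let $s$ be the content of its southwest box $(r_1,\lambda_{r_1}+1)$. We have $a_{s-1}=1$ exactly when $\tau_+=0$, and site $s-1$ then carries the weights of $(r_1,\lambda_{r_1})$. Formula \eqref{eq:derivative} gives
\[
 \partial W_s=\frac{z}{(1-\alpha_{\lambda_{r_1}+1}z)\,(1-\beta_{r_1}z)^{\tau_+}\,(1-\alpha_{\lambda_{r_1}}z)^{1-\tau_+}}.
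\]
By \eqref{eq:special}, every other box $(l,j)$ of $\mu/\lambda$ contributes
\[
 \frac z{1-\alpha_jz},\qquad \frac{-z}{1-\beta_lz},\qquad\text{or}\qquad
 \frac{z^2(\beta_l-\alpha_{j-1})}{(1-\alpha_jz)(1-\beta_lz)}.
\]
The three cases occur when the preceding box lies immediately to its left, lies immediately below it, or touches it only at a vertex. In the last case $j-1=\lambda_l=\mu_{l+1}$. The only idle factor that can differ from $1$ follows the last closing site. It is nontrivial exactly when $\tau_-=1$, and it then equals
\[
 y_{(r_0-1,\mu_{r_0})}^{-1}=\frac{1-\alpha_{\mu_{r_0}}z}{1-\beta_{r_0-1}z}.
\]

We now multiply these factors. Each column $j$ with $\lambda_{r_1}<j\le\mu_{r_0}$ receives $(1-\alpha_jz)^{-1}$ from its lowest box in $\mu/\lambda$. Each row $l$ with $r_0\le l<r_1$ receives $(1-\beta_lz)^{-1}$ from its leftmost box. The two endpoint factors change these ranges to those in \eqref{eq:refined}. There are $r-c$ vertical dominoes and $c-1$ vertex contacts, which give the sign, the power of $z$ and the product in the numerator. This proves \eqref{eq:refined}.
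\end{proof}

\end{document}
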